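\documentclass[fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{A short proof of topological compactness for conservativity and interpretability logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\GL}{\mathbf{GL}}
\newcommand{\CL}{\mathbf{CL}}
\newcommand{\CLM}{\mathbf{CLM}}
\newcommand{\IL}{\mathbf{IL}}
\newcommand{\ILP}{\mathbf{ILP}}
\newcommand{\ILM}{\mathbf{ILM}}
\newcommand{\ILW}{\mathbf{ILW}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\A}{\mathfrak{A}}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Iwata and Kurahashi's topological compactness theorem for normal extensions of the conservativity logic $\CL$.
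It rests on one lemma: the algebra of subsets of a suitably defined ultrabouquet is a homomorphic image of the product of the algebras of its components.
The topological strong completeness of $\CL$, $\CLM$, $\IL$, $\ILM$, $\ILP$ and $\ILW$ follows.
\end{abstract}

\section{Introduction}

The aim of this note is to simplify the proof that the topological consequence relation of every normal extension of the conservativity logic $\CL$ is compact.

The background is the provability logic $\GL$, which is Kripke complete but not strongly so (see Boolos \cite{Boo93}).
Simmons \cite{Sim75} and Esakia \cite{Esa81} showed that, when $\Diamond$ is read as the derived set operator, the spaces validating $\GL$ are the scattered ones.
Shehtman \cite{She98} obtained strong completeness for this semantics.
His tool was the \textit{ultrabouquet}, in which a family of pointed spaces is glued at the distinguished points and an ultrafilter determines the neighborhoods of the common point (see also \cite{She99,She05}).

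Conservativity and interpretability logics add a binary operator $\rhd$ to $\GL$.
Their relational semantics was developed by de Jongh and Veltman \cite{deJVel90,deJVel99}, Visser \cite{Vis88} and Ignatiev \cite{Ign91}, and it also fails to give strong completeness.
Iwata and Kurahashi \cite{IK} interpreted $\rhd$ in spaces with two topologies.
By adapting Shehtman's construction, they proved compactness for all consistent normal extensions of $\CL$, and deduced strong completeness for six standard logics.

Their proof of compactness is the only one we know in the literature.
It verifies the topology axioms for the ultrabouquet, and then treats three kinds of points separately.
Two kinds require a truth lemma each, proved by induction on formulas.
Points of the third kind are dead ends.
To show that the logic remains valid there, they prove that the ultrabouquet is scattered and establish a version of Makinson's theorem for $\CL$.

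We replace these steps by a single lemma about sets.
We begin with a Boolean homomorphism $h$ defined on the product of the power sets of the given spaces, and we \textit{define} both topologies of the new space as those generated by the $h$-images of open families.
No topology axioms then need checking, and points of the third kind do not occur.
The lemma says that $h$ is surjective and commutes with the two modal operations.
Truth lemmas and preservation of validity are immediate from it.

The idea of gluing along an ultrafilter is Shehtman's, and the semantics and the theorems are Iwata and Kurahashi's.
Our contribution is the definition of the space through $h$ and the resulting proof, which uses no result of \cite{IK} or of Shehtman's papers.

Section \ref{Pre} fixes the logics and their semantics.
Section \ref{Main} contains the lemma and the two theorems.
In Section \ref{Rem} we compare the argument with the original one.

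\section{Preliminaries}\label{Pre}

\subsection{The logic $\CL$ and its extensions}

Formulas are built from countably many variables by $\top$, $\bot$, the Boolean connectives, $\Box$, $\Diamond$ and $\rhd$, with $\Diamond$ dual to $\Box$.

\begin{defn}
The logic $\CL$ is the least set of formulas that is closed under Modus Ponens, Necessitation and Substitution and contains the tautologies, the axiom $\Box(p \to q) \to (\Box p \to \Box q)$, \textit{L\"ob's axiom} $\Box(\Box p \to p) \to \Box p$, and
\begin{description}
\item[J1] $\Box(p \to q) \to (p \rhd q)$;
\item[J2] $(p \rhd q) \land (q \rhd r) \to (p \rhd r)$;
\item[J3] $(p \rhd r) \land (q \rhd r) \to ((p \lor q) \rhd r)$;
\item[J4] $(p \rhd q) \to (\Diamond p \to \Diamond q)$.
\end{description}
A \textit{normal extension of $\CL$} is a superset of $\CL$ closed under the same rules.
For such a logic $L$, the notation $\Gamma \vdash_L \varphi$ means that $\bigwedge \Gamma_0 \to \varphi \in L$ for some finite $\Gamma_0 \subseteq \Gamma$.
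\end{defn}

Consider also the axioms
\begin{description}
\item[J5] $\Diamond p \rhd p$;
\item[M] $(p \rhd q) \to ((p \land \Box r) \rhd (q \land \Box r))$;
\item[P] $(p \rhd q) \to \Box(p \rhd q)$;
\item[W] $(p \rhd q) \to (p \rhd (q \land \Box \neg p))$.
\end{description}
Adding \textbf{M} or \textbf{J5} to $\CL$ gives the normal extensions $\CLM$ and $\IL$, respectively.
Adding \textbf{M}, \textbf{P} or \textbf{W} to $\IL$ gives $\ILM$, $\ILP$ and $\ILW$, respectively.

\subsection{Topological semantics}

The definitions in this subsection are those of \cite[Section 3]{IK}, in algebraic notation.
By a \textit{space} we mean a triple $\X = \langle X, \tau^0, \tau^1 \rangle$, where $\tau^0$ and $\tau^1$ are topologies on a non-empty set $X$.
Neighborhoods are open, and $\overline{Y}$ denotes the complement of $Y$.

\begin{defn}[The algebra of a space]
For $Y, Z \subseteq X$, let
\begin{align*}
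d(Y) &:= \{x \in X \mid \text{every $\tau^0$-neighborhood of $x$ meets } Y \setminus \{x\}\},\\
e(Y,Z) &:= \bigcap_{V \in \tau^1} \Bigl( \overline{d(Y \cap V)} \cup d(Z \cap V) \Bigr).
\end{align*}
We write $\X^+$ for the Boolean algebra $\mathcal{P}(X)$ equipped with $d$ and $e$.
\end{defn}

Recall that $d$ preserves finite unions, and that $Y \cup d(Y)$ is the $\tau^0$-closure of $Y$.

\begin{defn}[Valuations and consequence]\leavevmode
\begin{itemize}
\item A \textit{valuation} on $\X$ is a map $v$ from formulas to $\X^+$ that interprets the Boolean constants and connectives by the Boolean operations and satisfies
\[
v(\Diamond \varphi) = d(v(\varphi)), \quad
v(\Box \varphi) = \overline{d(v(\neg \varphi))}, \quad
v(\varphi \rhd \psi) = e(v(\varphi), v(\psi)).
\]
Any assignment of sets to the variables extends to a unique valuation.
\item A formula $\varphi$ is \textit{valid} in $\X$ if $v(\varphi) = X$ for every valuation $v$. If all members of $L$ are valid in $\X$, then $\X$ is an \textit{$L$-space}.
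\item $\Gamma \models_L^T \varphi$ means that, for every valuation $v$ on every $L$-space, each point lying in $v(\psi)$ for all $\psi \in \Gamma$ lies in $v(\varphi)$.
\item $L$ is \textit{topologically complete} if $\varnothing \models_L^T \varphi$ always implies $\varphi \in L$. It is \textit{topologically strongly complete} if $\Gamma \models_L^T \varphi$ always implies $\Gamma \vdash_L \varphi$.
\end{itemize}
\end{defn}

\subsection{Visser semantics}

This subsection plays no part in the proof of compactness.
It is needed only to apply that theorem to the six logics named above.

A \textit{Visser frame} $\langle W, R, S \rangle$ consists of a non-empty set $W$, a transitive and conversely well-founded relation $R$ on $W$, and a reflexive and transitive relation $S$ on $W$.
Write $R(x) := \{y \mid x R y\}$, and similarly $S(x)$.
Formulas are evaluated as in the Kripke frame $\langle W, R \rangle$, with the extra clause
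\[
x \Vdash \varphi \rhd \psi \iff \forall y \in R(x)\, \bigl[ y \Vdash \varphi \Rightarrow \exists z \in R(x) \cap S(y)\ (z \Vdash \psi) \bigr].
\]
We use the same relational completeness theorems as \cite{IK}.
They are due to Ignatiev for the first two logics, and to de Jongh, Veltman and Visser for the other four.

\begin{fact}[\cite{Ign91,deJVel90,deJVel99,Vis88}]\label{Vis}
Let $L$ be $\CL$, $\CLM$, $\IL$, $\ILM$, $\ILP$ or $\ILW$.
If $\varphi \notin L$, then some Visser frame validates every member of $L$ but does not validate $\varphi$.
\end{fact}

The passage from frames to spaces is that of \cite[Proposition 3.6]{IK}; we include the argument.

\begin{prop}\label{weak}
Each of the logics in Fact \ref{Vis} is topologically complete.
\end{prop}
\begin{proof}
Given a Visser frame $\langle W, R, S \rangle$, let $\tau^0$ and $\tau^1$ consist of the $R$-upward closed and the $S$-upward closed sets, respectively.
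The least $\tau^0$-neighborhood of $x$ is $\{x\} \cup R(x)$, and $x \notin R(x)$.
So $x \in d(Y)$ if and only if $R(x)$ meets $Y$.
Hence $x \in e(Y,Z)$ if and only if every $V \in \tau^1$ that meets $R(x) \cap Y$ also meets $R(x) \cap Z$.
As $S(y)$ is the least $\tau^1$-neighborhood of $y$, this says that $S(y)$ meets $R(x) \cap Z$ for all $y \in R(x) \cap Y$.
These are the relational clauses for $\Diamond$ and $\rhd$.
Thus the frame and the space $\langle W, \tau^0, \tau^1 \rangle$ validate the same formulas, and Fact \ref{Vis} applies.
\end{proof}

\section{Topological compactness and strong completeness}\label{Main}

\subsection{The ultrabouquet as a homomorphic image}

We need only one consequence of L\"ob's axiom.
It is the well-known $T_D$ separation property of scattered spaces.

\begin{lem}\label{TD}
If L\"ob's axiom is valid in $\langle X, \tau^0, \tau^1 \rangle$ and $x \in X$, then there is $P \in \tau^0$ with $x \notin P$ and $P \cup \{x\} \in \tau^0$.
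\end{lem}
\begin{proof}
Let $C := \{x\} \cup d(\{x\})$ be the closure of $\{x\}$, let $P := \overline{C}$, and take a valuation with $v(p) = P$.
The formula $\Box p \to p$ fails exactly on $C \setminus d(C)$, which is included in $\{x\}$.
Since $x \notin d(\{x\})$, the formula $\Box(\Box p \to p)$ holds at $x$, and therefore so does $\Box p$.
This means that $x$ has a $\tau^0$-neighborhood included in $P \cup \{x\}$.
As $P$ is open, $P \cup \{x\}$ is open.
\end{proof}

For the rest of this subsection, fix an ultrafilter on a set $I$.
``For almost all $i$'' means ``for all $i$ in some member of the ultrafilter''.
Fix also pairwise disjoint spaces $\X_i = \langle X_i, \tau_i^0, \tau_i^1 \rangle$, points $x_i \in X_i$ and sets $P_i \subseteq X_i$, for $i \in I$, such that
\begin{equation}\label{punct}
P_i \in \tau_i^0, \qquad x_i \notin P_i, \qquad P_i \cup \{x_i\} \in \tau_i^0.
\end{equation}
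Let $\A := \prod_{i \in I} \X_i^+$.
Its elements are the families $A = (A_i)_{i \in I}$ with $A_i \subseteq X_i$, and all operations act coordinatewise.
For example, $d(A)_i = d_i(A_i)$, where $d_i$ is the operation $d$ of $\X_i^+$.
For $k = 0, 1$, let $T^k := \prod_{i \in I} \tau_i^k \subseteq \A$.

\begin{defn}[The ultrabouquet]\label{UB}
Let $X := \{x_\ast\} \cup \bigcup_{i \in I} P_i$, where $x_\ast$ is a new point.
Define $h : \A \to \mathcal{P}(X)$ by
\begin{align*}
y \in h(A) &\iff y \in A_j \qquad \text{for } y \in P_j,\\
x_\ast \in h(A) &\iff x_i \in A_i \text{ for almost all } i.
\end{align*}
For $k = 0,1$, let $\tau^k$ be the topology with base $\{h(U) \mid U \in T^k\}$, and put $\X := \langle X, \tau^0, \tau^1 \rangle$.
\end{defn}

By the ultrafilter properties, $h$ is a Boolean homomorphism.
So each of the two families contains $X$ and is closed under finite intersections, and hence is indeed a base.

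\begin{lem}\label{hom}
The map $h$ is a surjective homomorphism from $\A$ to $\X^+$.
\end{lem}
\begin{proof}
Given $Y \subseteq X$, let $A_i$ be $Y \cap P_i$, with $x_i$ added if $x_\ast \in Y$.
Then $h(A) = Y$ because $x_i \notin P_i$.
So $h$ is surjective.
Before turning to $d$ and $e$, we note two properties of the topologies.
\begin{itemize}
\item[(a)] Every $V \in \tau^k$ agrees outside $x_\ast$ with some $h(U)$, where $U \in T^k$. Indeed, if $V = \bigcup_\lambda h(U^\lambda)$ with $U^\lambda \in T^k$, take $U_i := \bigcup_\lambda U_i^\lambda$.
\item[(b)] Every $P_j$ belongs to $\tau^0$, since it is $h(U)$ for $U_j = P_j$ and $U_i = \varnothing$ $(i \neq j)$. Hence $d(\{x_\ast\}) = \varnothing$, and so $d(Y)$ depends only on $Y \setminus \{x_\ast\}$.
\end{itemize}

\medskip\noindent
\textit{Proof of $d(h(A)) = h(d(A))$.}
By (a) and (b), $P_j$ is an open subspace of both $\langle X, \tau^0 \rangle$ and $\langle X_j, \tau_j^0 \rangle$, with the same induced topology.
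The sets $h(A)$ and $A_j$ agree on $P_j$.
Therefore $d(h(A))$ and $d_j(A_j)$ agree on $P_j$, as required.
At $x_\ast$, the following conditions are equivalent:
\begin{enumerate}
\item $x_\ast \notin d(h(A))$;
\item there is $U \in T^0$ such that $x_i \in U_i$ for almost all $i$, and $U_i \cap A_i \cap P_i = \varnothing$ for all $i$;
\item for almost all $i$, some $\tau_i^0$-neighborhood of $x_i$ is disjoint from $A_i \cap P_i$;
\item for almost all $i$, $x_i \notin d_i(A_i)$.
\end{enumerate}
Here $(1 \Leftrightarrow 2)$ is the definition of $\tau^0$, and $(2 \Rightarrow 3)$ is trivial.
For $(3 \Rightarrow 2)$, choose such a neighborhood $U_i$ where one exists, and let $U_i := \varnothing$ elsewhere.
The equivalence $(3 \Leftrightarrow 4)$ holds by (\ref{punct}).
Finally, Clause 4 says that $x_\ast \notin h(d(A))$.

\medskip\noindent
\textit{Proof of $e(h(A), h(B)) = h(e(A,B))$.}
In $\A$, put $E := e(A,B)$ and
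\[
C(U) := \overline{d(A \cap U)} \cup d(B \cap U) \qquad (U \in T^1).
\]
Then $C(U)_i$ depends only on $U_i$, and $E_i = \bigcap_{U \in T^1} C(U)_i$.
By (a) and (b), the intersection defining $e$ in $\X^+$ may be restricted to the basic sets $V = h(U)$.
Since $h$ commutes with $d$ and the Boolean operations, we obtain
\[
e(h(A), h(B)) = \bigcap_{U \in T^1} h(C(U)).
\]
The right-hand side includes $h(E)$, and agrees with $h(E)$ on every $P_j$.
It remains to show that it omits $x_\ast$ when $x_\ast \notin h(E)$.
In that case $x_i \notin E_i$ for almost all $i$.
For each such $i$ choose $U_i \in \tau_i^1$ with $x_i \notin C(U)_i$, and let $U_i := \varnothing$ for the other indices.
For this single $U \in T^1$ we have $x_\ast \notin h(C(U))$.
\end{proof}

\begin{cor}\label{Los}\leavevmode
\begin{enumerate}
\item If $v_i$ is a valuation on $\X_i$ for each $i \in I$, then $v(\varphi) := h\bigl((v_i(\varphi))_{i \in I}\bigr)$ defines a valuation on $\X$.
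\item A formula valid in every $\X_i$ is valid in $\X$.
\end{enumerate}
\end{cor}
\begin{proof}
Clause 1 holds because $h$ is a homomorphism.
Since $h$ is surjective, the $v_i$ can be chosen so that $v$ takes any prescribed values on the variables.
Thus every valuation on $\X$ arises as in Clause 1.
If $\varphi$ is valid in every $\X_i$, then $v(\varphi) = h((X_i)_{i \in I}) = X$ for all of them.
\end{proof}

\subsection{Proofs of the theorems}

\begin{thm}[Topological compactness; {\cite[Theorem 4.13]{IK}}]\label{compact}
For every normal extension $L$ of $\CL$, if $\Gamma \models_L^T \varphi$, then $\Gamma_0 \models_L^T \varphi$ for some finite $\Gamma_0 \subseteq \Gamma$.
\end{thm}
\begin{proof}
Suppose that there is no such $\Gamma_0$, and let $I$ be the set of finite subsets of $\Gamma$.
For each $i \in I$, choose an $L$-space $\X_i$, a valuation $v_i$ on it, and a point $x_i$ at which all members of $i$ hold and $\varphi$ fails.
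Passing to copies, we make these spaces pairwise disjoint.
Lemma \ref{TD} provides sets $P_i$ satisfying (\ref{punct}).
The sets $\{i \in I \mid \psi \in i\}$, for $\psi \in \Gamma$, have the finite intersection property, so some ultrafilter on $I$ contains them all.

Form $\X$ as in Definition \ref{UB} and $v$ as in Corollary \ref{Los}.1.
By Corollary \ref{Los}.2, $\X$ is an $L$-space.
Each $\psi \in \Gamma$ holds at $x_i$ for almost all $i$, whereas $\varphi$ holds at no $x_i$.
By the definition of $h$, we get $x_\ast \in v(\psi)$ for all $\psi \in \Gamma$, and $x_\ast \notin v(\varphi)$.
Hence $\Gamma \not\models_L^T \varphi$.
\end{proof}

\begin{thm}[Topological strong completeness; {\cite[Theorems 4.14 and 4.15]{IK}}]
A normal extension of $\CL$ is topologically strongly complete exactly when it is topologically complete.
In particular, each of $\CL$, $\CLM$, $\IL$, $\ILM$, $\ILP$ and $\ILW$ is topologically strongly complete.
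\end{thm}
\begin{proof}
Completeness is the case $\Gamma = \varnothing$ of strong completeness.
Conversely, let $L$ be topologically complete and let $\Gamma \models_L^T \varphi$.
Theorem \ref{compact} gives a finite $\Gamma_0 \subseteq \Gamma$ such that $\bigwedge \Gamma_0 \to \varphi$ is valid in all $L$-spaces.
This formula belongs to $L$, so $\Gamma \vdash_L \varphi$.
The last assertion follows from Proposition \ref{weak}.
\end{proof}

\section{Concluding remarks}\label{Rem}

Lemma \ref{hom} and Corollary \ref{Los} take the place of Lemmas 4.3 and 4.5--4.11 and Theorem 4.12 of \cite{IK}.
The saving has three sources.
\begin{itemize}
\item The space in \cite{IK} retains the points of $X_i$ outside $P_i \cup \{x_i\}$, and these become dead ends.
We omit them, and with them the need for Makinson's theorem and for a separate proof of scatteredness.
What remains of the first topology is Shehtman's ultrabouquet of the open subspaces $P_i \cup \{x_i\}$.
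\item The second topology in \cite{IK} identifies $x_\ast$ with every $x_i$, so witnesses for the failure of $\rhd$ must be sorted by whether they contain $x_i$.
With Definition \ref{UB}, every family of witnesses gives an open set, and there are no cases to distinguish.
\item The operation $e$ is built from $d$, the Boolean operations and one quantifier over open sets.
Once $h$ is known to commute with $d$ on \textit{all} sets, only that quantifier remains, and no further reasoning about neighborhoods is needed.
\end{itemize}

Several ingredients are familiar from elsewhere.
The simultaneous choice of witnesses is the quantifier step of \L o\'s's theorem, and generating a topology from families of open sets follows the pattern of topological ultraproducts \cite{Ban77}.
Corollary \ref{Los}.2 is the preservation of identities under products and homomorphic images.
The observation that every valuation on an ultrabouquet comes from valuations on the components appears in \cite[Lemma 4.9]{IK}, which adapts \cite[Lemma 5.6]{She98}.

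Finally, the proof of Theorem \ref{compact} uses nothing about $L$ except that it contains L\"ob's axiom, and it does not enumerate $\Gamma$.
The theorem therefore holds for any set $L$ of formulas containing that axiom, in a language with arbitrarily many variables.
For $\GL$ and $\GL.3$ in uncountable languages, strong completeness with respect to particular classes of bouquet spaces was proved by Golshani, Stepanov and Zoghifard \cite{GSZ}.

\end{document}
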